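\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ac}{\text{\rm !`}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{Associator dependent algebras and Koszul duality revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconsider the classification of Koszul operads of associator dependent
algebras by Bremner and Dotsenko, and show that it is false as stated: one
operad of their parametric family, with a cube root of unity as parameter, is
not Koszul. We give short proofs, checkable by hand, of the rest of the
classification, except for an explicit countable set of parameters that we
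leave undecided.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is called associator dependent if its associator
$(a,b,c)=(ab)c-a(bc)$ satisfies an identity
\[
\sum_{\sigma\in S_3}x_\sigma(a_{\sigma(1)},a_{\sigma(2)},a_{\sigma(3)})=0.
\]
Motivated by a question of Loday about the octonions \cite{Loday}, Bremner and
Dotsenko \cite{BD} asked which of these identities define Koszul operads.
Their answer, stated over any field of characteristic zero, consists of six
classical operads and the whole family $\calP_{\alpha,\beta}$,
$(\alpha:\beta)\in\mathbb{P}^1$, defined by
\begin{multline}\label{eq:family}
\beta((a_1,a_2,a_3)+(a_2,a_1,a_3))+(\alpha-\beta)((a_1,a_3,a_2)+(a_2,a_3,a_1))\\
-\alpha((a_3,a_1,a_2)+(a_3,a_2,a_1))=0.
\end{multline}
Their proof excludes the other operads by inverting power series on a
computer, in one case up to degree $20$. For the family, it combines a
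rewriting system, a cubic Gr\"obner basis, semicontinuity of homology and a
spanning argument.

The aim of this paper was a simpler proof of that theorem. No proof at full
strength can exist, because the operad of the identity
\[
(a,b,c)+\omega(b,c,a)+\omega^2(c,a,b)=0,\qquad \omega^2+\omega+1=0,
\]
belongs to the family and is not Koszul. To state what we can prove, call
$(\alpha:\beta)$ \emph{exceptional} if $\alpha+\beta\ne0$, the number
\[
\eta=\frac{\alpha^2-\alpha\beta+\beta^2}{(\alpha+\beta)^2}
\]
is an algebraic integer, and $4\eta-1$ divides a power of $3$ in the ring of
algebraic integers.

\begin{itheorem}[Th.~\ref{th:main}]
Over a field of characteristic zero:
\begin{itemize}
\item Outside the family $\calP_{\alpha,\beta}$, the Koszul operads of
associator dependent algebras are exactly those of associative, right pre-Lie,
left pre-Lie, Lie-admissible, third power associative, and magmatic algebras.
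\item If $(\alpha:\beta)$ is not exceptional, then $\calP_{\alpha,\beta}$ is
Koszul and $\dim\calP_{\alpha,\beta}(n)=2\cdot5\cdots(3n-4)$.
\item If $\alpha^2-\alpha\beta+\beta^2=0$, then $\calP_{\alpha,\beta}$ is not
Koszul.
\end{itemize}
\end{itheorem}

This falls short of a complete corrected classification: \emph{we do not
decide the exceptional parameters with $\eta\ne0$}. They form a countable set,
whose rational points are given by
$(\alpha-\beta)/(\alpha+\beta)=\pm3^i$, $i\ge0$; these include
$\alpha\beta=0$. The proof in \cite{BD} does not settle them either, see
Remark~\ref{rem:gap}.

Each part has a short argument. In the first, we replace the inversion of a
series by an estimate of it on a real interval. In the second, we reduce the
Koszul property to the invertibility of elements of $\kk S_n$ given by a
three-term recurrence with integer coefficients. In the third, we show that
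the second derivative of the Poincar\'e series grows too fast.

Several ingredients are not ours. As in \cite{BD}, we use the dimensions of
the Koszul dual operads found by Vladimirova and Drenski \cite{VD}; the idea
of grading two of those operads by the number of brackets is also from
\cite{BD}. Our analytic test refines one of Markl and Remm \cite{MR2}. Our
criterion for Koszulness is the equality case of the operadic
Golod--Shafarevich inequality \cite{Pi}, and is close to a criterion in
\cite[Sec.~2]{BD}. The filtration by the number of multiplication operators
was used to study enveloping algebras by Khoroshkin \cite{Kh}.

\section{Conventions and preliminary results}

The ground field $\kk$ has characteristic zero. Extending it changes neither
dimensions nor Koszulness, so we take it algebraically closed. Our references
are \cite{LV} for Koszul duality and \cite{BDbook} for Gr\"obner bases. We put
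$a\cdot b=ab+ba$ and $[a,b]=ab-ba$. All expressions are multilinear, and the
factors of a tensor product use disjoint sets of variables, so that
exponential generating series multiply. The symbol $\preceq$ denotes
coefficientwise inequality of series.

Throughout, $\calP$ is the quotient of the magmatic operad by an
$S_3$-submodule $M$ of the span of the six associators. We write
\[
f(t)=\sum_{n\ge1}\dim\calP(n)\frac{t^n}{n!},\qquad
d_n=\dim\calP^!(n),\qquad
g(x)=\sum_{n\ge1}(-1)^{n-1}d_n\frac{x^n}{n!}.
\]
Since the associative operad is self-dual and is a quotient of $\calP$, the
operad $\calP^!$ is a quotient of the associative operad, $d_3=\dim M$, and
\begin{equation}\label{eq:As}
f(t)\succeq t/(1-t).
\end{equation}
If $\calP$ is Koszul, then $g(f(t))=t$ by a theorem of Ginzburg and Kapranov
\cite{GK}.

Let $U$ consist of the operations of $\calP$ with one additional distinguished
argument $m$, which is not counted in the arity. Its series is $f'(t)$. It is
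an associative algebra under substitution in $m$, generated by the operators
$L_a\colon m\mapsto am$ and $R_a\colon m\mapsto ma$, where $a\in\calP$.

\begin{proposition}[Growth test]\label{prop:growth}
Let $f$ be a series with nonnegative coefficients and $f(0)=0$, and let $g$ be
an entire function with real coefficients such that $g(f(t))=t$. If $g'>0$ on
$[0,y]$, then $f$ converges at $t=g(y)$, with sum $y$.
\end{proposition}

\begin{proof}
The inverse function of $g|_{[0,y]}$ is analytic near $[0,g(y)]$, and $f$ is
its Taylor series at $0$. By Pringsheim's theorem \cite[Th.~IV.6]{FS}, a
series with nonnegative coefficients and finite radius of convergence $\rho$
is singular at $t=\rho$. Hence $\rho>g(y)$.
\end{proof}

Together with \eqref{eq:As}, this shows that if $\calP$ is Koszul and its
series $g$ is entire, then
\begin{equation}\label{eq:test}
g'>0\text{ on }[0,y]\quad\Longrightarrow\quad g(y)\le y/(1+y).
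\end{equation}

\begin{proposition}\label{prop:GS}
Suppose that $\dim M=2$ and $f'\preceq(1-f)^{-2}$. Then $\calP$ is Koszul and
$f(t)=1-(1-3t)^{1/3}$.
\end{proposition}

\begin{proof}
For every binary quadratic operad, the end of the augmented Koszul complex
\[
\calP^{\ac}(3)\circ\calP\longrightarrow\calP^{\ac}(2)\circ\calP
\longrightarrow\calP\longrightarrow\kk\longrightarrow0
\]
is exact. Let $h\succeq0$ be the series of the kernel of the first arrow. Then
$f-f^2+f^3/3=t+h$, so $f'=(1+h')(1-f)^{-2}$, and the hypothesis forces $h=0$.
This gives the formula for $f$. The differential embeds $\calP^{\ac}(4)$ in
that kernel, so $\calP^{\ac}(n)=0$ for $n=4$, and hence for all $n\ge4$. Thus
the displayed sequence is the whole Koszul complex, and it is acyclic.
\end{proof}

\section{Case-by-case study of associator dependencies}

\subsection{Classification of relations}

The associators span the regular representation of $S_3$. Its trivial and sign
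submodules are spanned, respectively, by
\begin{equation}\label{eq:one}
[a\cdot b,c]+[b\cdot c,a]+[c\cdot a,b]\quad\text{and}\quad
[[a,b],c]+[[b,c],a]+[[c,a],b].
\end{equation}
Its two-dimensional irreducible submodules are those generated by
\eqref{eq:family}. Outside the family, we need the dimensions $d_n$. We quote
them from \cite{VD} in the form recorded in \cite[Sec.~3.2]{BD}, except for
the last sequence, which is in \cite[Sec.~3]{DZ}.
\begin{itemize}
\item If $M$ is spanned by the two elements \eqref{eq:one}, then $d_n=1$ for
$n\ge4$.
\item If $\dim M=3$, then either $\calP$ is the right or left pre-Lie operad,
or $(d_4,d_5,\ldots)$ is $(0,0,\ldots)$, $(1,0,0,\ldots)$ or $(1,1,\ldots)$.
\item If $\dim M=4$, then either $(d_4,d_5,\ldots)$ is $(0,0,\ldots)$,
$(1,1,\ldots)$, $(3,1,1,\ldots)$ or $(4,5,6,\ldots)$, or $\calP^!$ is the
operad of associative algebras with the Grassmann identity $[[a,b],c]=0$. The
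latter is graded by the number $k$ of brackets, and its part of arity $n$ and
weight $k$ has dimension $\binom n{2k}$.
\item If $\dim M=5$, then either $d_4=9$ and $d_n=2n-1$ for $n\ge5$, or
$(d_4,d_5,\ldots)=(12,15,0,0,\ldots)$.
\end{itemize}
In all these cases $g$ is entire.

\subsection{Operads outside the parametric family}

\begin{proposition}[The classical operads]\label{prop:classical}
If $\dim M$ is $0$, $1$ or $6$, or if $\calP$ is a pre-Lie operad, then
$\calP$ is Koszul.
\end{proposition}

\begin{proof}
For the magmatic and associative operads see \cite{LV}, and for the pre-Lie
operads see \cite{CL}. The second relation in \eqref{eq:one} presents the
Lie-admissible operad as the coproduct of the Lie operad and a free operad,
which is Koszul \cite{MR1}. In the first relation, every monomial has a
bracket at the root and a dot at the other vertex. Its leading shuffle
monomial therefore has no overlaps with itself. So this relation is a
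quadratic Gr\"obner basis, and the third power associative operad is Koszul
\cite[Ch.~6]{BDbook}.
\end{proof}

\begin{proposition}[Dimensions $3$, $4$ and $5$]\label{prop:345}
Suppose that $3\le\dim M\le5$, that $\calP$ is not a pre-Lie operad, and that
$\calP^!$ is not the Grassmann operad. Then $\calP$ is not Koszul.
\end{proposition}

\begin{proof}
We show that \eqref{eq:test} fails. In every case $d_{n+1}\le\frac54d_n$ for
$n\ge4$. So for $0\le x\le2$ the terms of the alternating series $g(x)$ and
$g'(x)$ decrease in absolute value from $n=4$ on, and truncation after $n=4$
or $n=6$ gives lower bounds.

If $d_3=3$, then $d_4\le1$. On $[0,2]$ we have
\[
g'\ge1-2x+\tfrac32x^2-\tfrac16x^3\ge1-2x+\tfrac76x^2>0,
\qquad\text{and}\quad g(2)\ge\tfrac43>\tfrac23.
\]
If $d_3=4$, then $d_4\le4$. On $[0,\frac43]$ we have
\[
g'\ge1-2x+2x^2-\tfrac23x^3\ge1-2x+\tfrac{10}9x^2>0,
\qquad\text{and}\quad g(\tfrac43)\ge\tfrac{148}{243}>\tfrac47.
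\]
If $(d_3,\ldots,d_6)=(5,9,9,11)$, then on $[0,1]$ we have
\[
g'\ge(1-x)(1-x+\tfrac32x^2)+\tfrac38x^4-\tfrac{11}{120}x^5>0,
\qquad\text{and}\quad g(1)\ge\tfrac{373}{720}>\tfrac12.
\]
In the last case, $g=x-x^2+\frac56x^3-\frac12x^4+\frac18x^5$ tends to
infinity, and
\[
8g'(1+z)=(2z^2+z-\tfrac12)^2+z^4+3(z-\tfrac12)^2>0.\qedhere
\]
\end{proof}

\begin{proposition}[The two graded cases]\label{prop:graded}
If $M$ is spanned by the two elements \eqref{eq:one}, or if $\calP^!$ is the
Grassmann operad, then $\calP$ is not Koszul.
\end{proposition}

\begin{proof}
In both cases $\calP^!$ is graded by the number of brackets and, dually,
$\calP$ is graded by the number of dots. Fix $0<u\le1$, and let $f_u$ and
$g_u$ be the series in which elements of weight $k$ are counted with the
factor $u^k$. Suppose that $\calP$ is Koszul. The Koszul complex is graded, so
$g_u(f_u(t))=t$. Weights are less than arities, so $f(ut)\preceq f_u(t)$. By
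Proposition~\ref{prop:growth}, if $g_u'>0$ on $[0,\infty)$ and $g_u$ tends to
$c\le\infty$, then the radius of convergence of $f$ is at least $uc$.

In the first case, $\calP^!(3)$ is dual to $M$, and so has one element of each
of the weights $0$ and $1$. For $n\ge4$, the one-dimensional space
$\calP^!(n)$ has weight $0$, since setting the bracket to zero gives the
commutative associative operad. Thus
$g_u=1-e^{-x}-\frac u2x^2+\frac u6x^3$ and $c=\infty$. For $u=\frac14$, the
derivative $e^{-x}-\frac18x(2-x)$ is positive, because $e^{-2}>\frac18$. So
$f$ is entire, contrary to \eqref{eq:As}.

In the second case, $g_u=1-\frac12(e^{-(1+\sqrt u)x}+e^{-(1-\sqrt u)x})$. For
$u=\frac9{16}$ we have $g_u'>0$ and $c=1$, so the radius of convergence of $f$
is at least $\frac9{16}$. But $u=1$ gives $f=-\frac12\log(1-2t)$, whose radius
is $\frac12$.
\end{proof}

\subsection{The parametric family}

\begin{proposition}\label{prop:family}
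If $(\alpha:\beta)$ is not exceptional, then $\calP_{\alpha,\beta}$ is Koszul,
and $f(t)=1-(1-3t)^{1/3}$.
\end{proposition}

\begin{proof}
Let $F_k\subset U$ be the span of the products of at most $k$ multiplication
operators. For a word $w=w_1\cdots w_k$ whose letters are linear combinations
of $L$ and $R$, and for $v=a_1\otimes\cdots\otimes a_k\in\calP^{\otimes k}$,
denote by $[v;w]$ the class of $(w_1)_{a_1}\cdots(w_k)_{a_k}$ in
$F_k/F_{k-1}$. We shall find $k+1$ words whose classes span $F_k/F_{k-1}$.
Then $f'\preceq\sum_k(k+1)f^k=(1-f)^{-2}$, and Proposition~\ref{prop:GS}
applies.

\emph{The relation between operators.} Modulo $F_1$ we have
\[
(m,a,b)=R_bR_a,\qquad(a,m,b)=R_bL_a-L_aR_b,\qquad(a,b,m)=-L_aL_b.
\]
Put $S=R+L$, $B=R-L$, $q=\alpha+\beta$, $p=\beta-\alpha$ and $X=qS+pB$.
Identity \eqref{eq:family} for $(a_1,a_2,a_3)=(m,a,b)$ becomes
$(3pS-qB)_aB_b=2X_bS_a-X_aS_b$. If $\tau$ denotes the exchange of the two
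subscripts, this reads
\begin{equation}\label{eq:star}
(3pS-qB)B=(2\tau-1)XS.
\end{equation}
If $q=0$, then $3SB=(2\tau-1)BS$, and the words $B^iS^{k-i}$ span.

Suppose that $q\ne0$. Then $q^2+3p^2=4\eta q^2$ is nonzero, since $\eta=0$ is
exceptional. Choose $\delta$ with $3\delta^2=q^2+3p^2$, and put $Y=\delta B$
and $\lambda=2p/\delta$. The letters $X$ and $Y$ form a basis. Substitute
$S=(X-pB)/q$ in \eqref{eq:star} and multiply by
$(2\tau-1)^{-1}=\frac13(2\tau+1)$. The result is
\begin{equation}\label{eq:XY}
XX=\lambda(1+\tau)XY-(1+2\tau)YY,\qquad\text{where }\lambda^2=4-1/\eta.
\end{equation}
Either square root $\lambda$ may be used, by changing the sign of $\delta$.

\emph{The recurrence.} Let $\tau_j$ exchange the factors $j$ and $j+1$ of
$\calP^{\otimes k}$. Define $D_j\in\kk S_{j+1}$ by $D_{-1}=D_0=1$ and
\[
D_j=\lambda D_{j-1}(1+\tau_j)-D_{j-2}(1+2\tau_j).
\]
Put $Z=X-Y$, and write $\equiv$ for congruence modulo the classes of words
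that begin with $Z$. We claim that for all $v$, all $0\le j<k$ and all words
$w$ of length $k-j-1$,
\begin{equation}\label{eq:claim}
[D_{j-1}v;\,Y^jXw]\equiv[D_jv;\,Y^{j+1}w].
\end{equation}
This is clear for $j=0$. For $j\ge1$, the element $D_{j-2}$ commutes with
$\tau_j$, so \eqref{eq:XY} in positions $j$ and $j+1$ gives
\begin{multline*}
[D_{j-2}v;\,Y^{j-1}XXw]=\lambda[D_{j-2}(1+\tau_j)v;\,Y^{j-1}XYw]\\
-[D_{j-2}(1+2\tau_j)v;\,Y^{j+1}w].
\end{multline*}
Applying \eqref{eq:claim} for $j-1$ to the first two terms yields
\eqref{eq:claim} for $j$.

If all $D_j$ are invertible, then \eqref{eq:claim} lets us replace the letters
$X$ by $Y$ from left to right. So $F_k/F_{k-1}$ is spanned by $Y^k$ and the
words that begin with $Z$. By induction on $k$, it is spanned by the words
$Z^iY^{k-i}$, as required.

\emph{Invertibility.} The determinant of $D_j$ in the regular representation
is a polynomial $\Delta_j(\lambda)$ with integer coefficients. At $\lambda=2$
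the recurrence gives $D_j=1$, so $\Delta_j(2)=1$. At $\lambda=0$, the element
$\pm D_j$ is a product of factors $1+2\tau_i$, whose eigenvalues are $3$ and
$-1$, so $\Delta_j(0)=\pm3^N$ for some $N\ge0$. Therefore, if
$\Delta_j(\lambda)=0$, then $1/(\lambda-2)$ and $3^N/\lambda$ are algebraic
integers. If both square roots $\pm\lambda$ were roots of some of the
$\Delta_j$, then
\[
\eta=\frac1{\lambda-2}\cdot\frac1{-\lambda-2}\qquad\text{and}\qquad
\frac{3^{2N}}{4\eta-1}=4\Bigl(\frac{3^N}\lambda\Bigr)^2-3^{2N}
\]
would be algebraic integers, and $(\alpha:\beta)$ would be exceptional. So for
one of the two roots all $D_j$ are invertible.
\end{proof}

\subsection{The counterexample}

\begin{proposition}\label{prop:omega}
If $\alpha^2-\alpha\beta+\beta^2=0$, then $\calP_{\alpha,\beta}$ is not
Koszul.
\end{proposition}

\begin{proof}
We may take $(\alpha,\beta)=(-\omega^2,1)$, where $\omega$ is a primitive cube
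root of unity. The left side of \eqref{eq:family} is then
$r(a_1,a_2,a_3)+r(a_2,a_1,a_3)$, where
\[
r(a,b,c)=(a,b,c)+\omega(b,c,a)+\omega^2(c,a,b).
\]
The two summands span an irreducible module, which is therefore $M$.

\emph{The expected series.} The operad $\calP^!$ is associative and satisfies
$bca=\omega\,abc$. Hence $bcda=\omega\,abcd$, and four rotations give
$abcd=\omega^4abcd$. So $\calP^!(4)=0$. If $\calP$ is Koszul, then
\begin{equation}\label{eq:expected}
f(t)=1-(1-3t)^{1/3}.
\end{equation}

\emph{A change of generator.} Put $a*b=ab-\omega^2ba$, so that
$(1-\omega)ab=a*b+\omega^2\,b*a$. Then
$r(a,b,c)=(ab)*c+\omega\,(bc)*a+\omega^2(ca)*b$. From now on we write the
product $*$ as juxtaposition, and $L_a$, $R_a$ refer to this product.
Expanding, we find $(1-\omega)r=T_b+\omega T_c+\omega^2T_a$, where
\[
T_a=(ba)c+(ca)b,\qquad T_b=(ab)c+(cb)a,\qquad T_c=(ac)b+(bc)a.
\]
Thus $\calP$ is defined by the identities
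\begin{equation}\label{eq:T}
T_a=T_b=T_c.
\end{equation}

\emph{Three maps on $U$.} Let $V=\calP(1)$, with series $t$, and let
$a\mapsto\bar a$ be the projection $\calP\to V$, which kills all products.
Below, $a$ and $b$ are monomials without distinguished variables, and $x$ is a
monomial containing $m$. Let $N$ be the quotient of the left $U$-module
$U\otimes V$ by the submodule generated by all
$R_a\otimes\bar b+R_b\otimes\bar a$. These generators span an image of
$(\calP_{\ge2}\otimes V)\oplus S^2V$, so the series of $N$ satisfies
\begin{equation}\label{eq:N}
f_N\succeq f'\cdot\bigl(t-t(f-t)-\tfrac12t^2\bigr)
=t\bigl(1-f+\tfrac12t\bigr)f'.
\end{equation}
Define maps that vanish on the monomial $m$ by
\begin{align*}
\ell&\colon U\to V\otimes U,&
\ell(ax)&=\bar a\otimes x,\quad\ell(xa)=0,\\
\kappa&\colon U\to\Lambda^2V\otimes U,&
\kappa(ax)&=\kappa(xa)=\bar a\wedge\ell(x),\\
\partial&\colon U\to N,&
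\partial(wL_a)&=w\otimes\bar a,\quad\partial(wR_a)=0.
\end{align*}
We check in turn that they respect \eqref{eq:T}. An instance of \eqref{eq:T}
inside one of the pieces $a$, $x$, $w$ is sent to zero. For $\ell$ and
$\kappa$, there remain the instances at the root, with arguments $x,a,b$. The
map $\ell$ kills every monomial of such an instance, since its left factor is
a product. The map $\kappa$ sends $T_x=(ax)b+(bx)a$ to
$(\bar b\wedge\bar a+\bar a\wedge\bar b)\otimes x=0$, and it kills both terms
of $T_a=(xa)b+(ba)x$, and likewise of $T_b$. For $\partial$, there remain the
instances with arguments $m,a,b$. It sends $wT_m=w(R_bL_a+R_aL_b)$ to zero by
the definition of $N$, and it kills both terms of $wT_a=w(R_bR_a+L_{ba})$, and
likewise of $wT_b$.

\emph{Two distinguished variables.} Let $U_2$ consist of the operations with
two distinguished arguments $m$ and $m'$; its series is $f''$. Each monomial
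is uniquely of the form $w(xy)$ or $w(yx)$, where $w$ is a product of
multiplication operators, $x$ contains $m$, and $y$ contains $m'$. Define
$\Psi\colon U_2\to N\otimes\Lambda^2V\otimes U\otimes U$ by
\[
\Psi(w(xy))=\partial(w)\otimes\kappa(x)\otimes y,\qquad
\Psi(w(yx))=\partial(w)\otimes\bigl(\ell(y)\wedge\ell(x)\bigr),
\]
where $(v\otimes y')\wedge(v'\otimes x')$ means
$(v\wedge v')\otimes x'\otimes y'$. An instance of \eqref{eq:T} lies inside
$w$, $x$ or $y$, and is respected, unless $m$ and $m'$ occur in two different
arguments of it. In that case we must compare
\begin{align*}
wT_a&=w((xa)y)+w((ya)x),\\
wT_x&=w((ax)y)+wR_a(yx),\\
wT_y&=w((ay)x)+wR_a(xy).
\end{align*}
In each line, $\Psi$ kills the second term and sends the first to
$\partial(w)\otimes(\bar a\wedge\ell(x))\otimes y$. So $\Psi$ is well defined.
It is surjective, because $\partial$ is surjective and, for $v,v'\in V$,
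\[
\Psi\bigl(w((vy)(v'x))\bigr)=\partial(w)\otimes(v\wedge v')\otimes x\otimes y.
\]
Using \eqref{eq:N}, we obtain
\[
f''\succeq\tfrac12t^2(f')^2f_N
\succeq\tfrac12t^3\bigl(1-f+\tfrac12t\bigr)(f')^3.
\]

Suppose that \eqref{eq:expected} holds. For $0<t<\frac13$ all these series
converge and $f(t)<1$, so
\[
2(1-3t)^{-5/3}=f''(t)\ge\tfrac14t^4f'(t)^3=\tfrac14t^4(1-3t)^{-2}.
\]
This fails as $t\to\frac13$. Hence $\calP$ is not Koszul.
\end{proof}

\begin{remark}\label{rem:gap}
For $\alpha\ne\beta$, the upper bound in \cite[Sec.~3.2]{BD} rests on the
assertion that the shuffle monomials without divisors $[a_1,a_2]\cdot a_3$ and
$[a_1,a_3]\cdot a_2$ span $\calP_{\alpha,\beta}$. It is argued by induction on
the number of brackets, but rewriting a subtree can increase that number. The
assertion fails already in arity four when $\alpha=2\beta$. Indeed, with all
subscripts equal, \eqref{eq:star} becomes $3(SB+BB+SS)=BS$. Modulo the words
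$B^iS^j$, its four consequences of length three say only that $SBS$, $BSB$ and
$SSB+SBB$ vanish, so $SSB$ survives. This operad is nevertheless Koszul by
Proposition~\ref{prop:family}, since $\eta=\frac13$.
\end{remark}

\section{Koszul operads of associator dependent algebras}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Outside the family $\calP_{\alpha,\beta}$, an operad of associator dependent
algebras is Koszul if and only if it is the associative, right pre-Lie, left
pre-Lie, Lie-admissible, third power associative, or magmatic operad. If
$(\alpha:\beta)$ is not exceptional, then $\calP_{\alpha,\beta}$ is Koszul,
and its component of arity $n$ has dimension $2\cdot5\cdots(3n-4)$. If
$\alpha^2-\alpha\beta+\beta^2=0$, then $\calP_{\alpha,\beta}$ is not Koszul.
\end{theorem}

\begin{proof}
Propositions \ref{prop:classical}--\ref{prop:graded} cover every module $M$
that is not irreducible of dimension two. The other statements are
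Propositions \ref{prop:family} and \ref{prop:omega}; the dimensions are read
off from the binomial expansion of $1-(1-3t)^{1/3}$.
\end{proof}

\subsection{Application to the question of Loday}

The counterexample has no real parameter, and the deduction of
\cite[Sec.~4.2]{BD} gives the following.

\begin{corollary}
A Koszul operad with one binary generator that acts on the real octonions by
their product is the magmatic operad, the third power associative operad, or
one of the $\calP_{\alpha,\beta}$. The first two, and all
$\calP_{\alpha,\beta}$ with a real parameter that is not exceptional, are
Koszul and do act.
\end{corollary}

\begin{proof}
The identities of the octonions of degree at most three are the consequences
of alternativity \cite{Ra}. So the relations of such an operad form a module
$M$ of associator dependencies that does not contain the sign module, and
every such $M$ gives an operad that acts. The associative, pre-Lie and
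Lie-admissible relations contain the sign module. Now apply
Theorem~\ref{th:main}.
\end{proof}

\end{document}
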